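\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Tournaments with prescribed eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A tournament is an orientation of a complete graph. Brauer and Gentry showed in 1968 that every eigenvalue of its adjacency matrix has real part at least $-1/2$. We prove the converse: an algebraic integer is an eigenvalue of a tournament if and only if all its conjugates have real part at least $-1/2$. In fact, the whole list of eigenvalues with real part greater than $-1/2$ can be prescribed, with multiplicities, as long as one of them is sufficiently dominant. It follows that every Perron number has a power which is the spectral radius of a tournament.

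\vspace{3mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C20, 15A18, 11R06.
\end{abstract}

\section{Introduction}

A {\sl tournament} $T$ of {\sl order} $n$ is an orientation of the complete graph on $n$ vertices. It is {\sl strong} if every vertex can be reached from every other one along a directed path, and {\sl regular} if all vertices have the same out-degree. Its {\sl adjacency matrix} $A=A(T)$ has a $1$ in position $(u,v)$ when $T$ has an arc from $u$ to $v$, and zeros elsewhere. Thus
\begin{equation}\label{tour}
A+A^\top+I=J=\one\one^\top,
\end{equation}
where $\one$ is the all-ones column vector. We write $\varphi(T)=\det(xI-A)$. The {\sl eigenvalues} and the {\sl spectral radius} of $T$ are those of $A$. A complex number will be called {\sl critical} if its real part is $-\tfrac12$. A {\sl Perron number} is a real algebraic integer $\lambda\geqslant1$ whose other conjugates all have modulus less than $\lambda$.

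The problem of deciding which numbers occur as eigenvalues in a given class of graphs goes back to Hoffman \cite{hof}. He conjectured that every totally real algebraic integer is an eigenvalue of an undirected graph. This was proved by Estes \cite{est}, and Salez \cite{sal} showed that trees already suffice. For directed multigraphs much more is known. Lind \cite{lin} proved that the spectral radii of primitive nonnegative integer matrices are exactly the Perron numbers, and Kim, Ormes and Roush \cite{kor} determined the nonzero spectra of these matrices, confirming a conjecture of Boyle and Handelman \cite{bh}.

Tournaments are more rigid, since every pair of vertices must carry exactly one arc. Brauer and Gentry \cite{bg} showed that their eigenvalues have real part at least $-\tfrac12$. Maybee and Pullman \cite{mp} proved that the noncritical eigenvalues are geometrically simple, and Kirkland and Shader \cite{ks} proved that their number equals the dimension of the span of $\one,A\one,A^2\one,\ldots$. The existence results known to us concern particular numbers and families. For instance, $0$ occurs as an eigenvalue of a strong tournament with any given algebraic multiplicity \cite{cgk}. To our knowledge, the set of eigenvalues of tournaments has not been determined before.

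Here we solve Hoffman's problem for tournaments: a monic integer polynomial divides the characteristic polynomial of a strong tournament if and only if all its zeros satisfy the Brauer--Gentry bound (Theorem \ref{divisors}). This is deduced from a more precise result, Theorem \ref{main}, in which the entire noncritical part of the spectrum is prescribed. We also determine the eigenvalues of regular tournaments, and we show that Lind's theorem holds for tournaments up to taking powers.

\section{Admissible pairs}

This section translates \eqref{tour} into a condition on two small integer matrices, and attaches such a pair of matrices to a polynomial. In Section 3 the pair will be turned into a tournament. We first recall the bound of \cite{bg} with its short proof.

\begin{lem}\label{bg}
Let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of a tournament of order $n$. Then the numbers $2\re\lambda_i+1$ are nonnegative and their sum is $n$. If $\tfrac{n-1}{2}$ is an eigenvalue, then the tournament is regular.
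\end{lem}

\begin{proof}
If $Av=\lambda v$ with $v\neq0$, then \eqref{tour} gives $(2\re\lambda+1)v^*v=|\one^\top v|^2\geqslant0$. The sum is $n$ because $\tr A=0$. If $2\lambda+1=n$, then equality holds in the Cauchy--Schwarz inequality, so $v$ is a multiple of $\one$.
\end{proof}

Matrices of size $d+1$ will be indexed by $0,1,\ldots,d$, and $e_0,\ldots,e_d$ will denote the standard basis of $\Z^{d+1}$.

\begin{deff}
A pair $(C,G)$ of square integer matrices of size $d+1$ is {\sl admissible} if $G$ is symmetric and positive definite, and
\begin{equation}\label{lyap}
C^\top G+GC+G=ww^\top,\qquad\text{where } w=Ge_0.
\end{equation}
The {\sl order} of the pair is $n=G_{00}$. We let $\delta(G)$ be the least distance from a vector of $\Z^{d+1}\setminus\Z e_0$ to the line $\R e_0$, measured in the inner product given by $G$. For $d=0$ we put $\delta(G)=\infty$.
\end{deff}

To explain the definition, suppose that $A(T)X=XC$, where $C$ and $X$ are integer matrices, the columns of $X$ are independent, and $Xe_0=\one$. Multiplying \eqref{tour} by $X^\top$ and $X$ shows that $(C,X^\top X)$ is admissible and has the same order as $T$.

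If $U$ is a unimodular integer matrix with $Ue_0=e_0$, then $(U^{-1}CU,U^\top GU)$ is admissible whenever $(C,G)$ is. We call these two pairs {\sl equivalent}. The order, $\delta(G)$, $\det G$ and the eigenvalues of $C$ are preserved by equivalence.

The matrix $G$ in the next lemma comes from a Bezoutian, as in the classical stability criteria of Hermite and Lyapunov; see \cite[Chapter XV]{gan} for background. What matters for us is that it is integral and that $\delta(G)$ is large.

\begin{lem}\label{pair}
Let $0<\varepsilon\leqslant1$ and let $F\in\Z[x]$ be monic with zeros $\lambda_0,\ldots,\lambda_d$, where $\lambda_0=\rho>0$ and $\re\lambda_i\geqslant-\tfrac12+\varepsilon$ for $i=1,\ldots,d$. Then there is an admissible pair $(C,G)$ of order $n=\sum_{i=0}^d(2\lambda_i+1)$ such that
$$\det(xI-C)=F\qquad\text{and}\qquad\delta(G)\geqslant\rho\,\varepsilon^d.$$
The entries of $G$ are polynomials in the coefficients of $F$, and these polynomials depend only on $d$.
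\end{lem}

\begin{proof}
Identify $\Z^{d+1}$ with $\Z[x]/(F)$ by $e_i=x^i$, and let $C$ be multiplication by $x$. The polynomial $F^*(x)=(-1)^{d+1}F(-1-x)$ is monic. Its zeros have real part less than $-\tfrac12$, so it is coprime to $F$. Since $F^*(x)F^*(y)-F(x)F(y)$ vanishes for $y=-1-x$, it equals $(x+y+1)H(x,y)$ for a symmetric $H\in\Z[x,y]$ of degree at most $d$ in each variable. Expand at infinity:
$$\frac{F^*(x)}{F(x)}=1+\sum_{i\geqslant0}w_ix^{-i-1},\qquad
\frac{H(x,y)}{F(x)F(y)}=\sum_{i,j\geqslant0}G_{ij}x^{-i-1}y^{-j-1}.$$
All $w_i$ and $G_{ij}$ are integer polynomials in the coefficients of $F$, and $w_0=\sum_i(2\lambda_i+1)$. Multiplying the second expansion by $x+y+1$ and comparing coefficients, we get
$$G_{0j}=w_j\qquad\text{and}\qquad G_{i+1,j}+G_{i,j+1}+G_{ij}=w_iw_j.$$
After multiplication by $F(x)$, neither expansion contains a negative power of $x$. Hence the linear form $x^i\mapsto w_i$ and the symmetric bilinear form $\langle x^i,x^j\rangle=G_{ij}$ are well defined modulo $F$. Therefore $G=(G_{ij})_{i,j=0}^d$ satisfies \eqref{lyap}, and $G_{00}=n$.

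Put $M=C+\tfrac12I$. Then $M^\top G+GM=ww^\top$, and $e^{-tM}\to0$ as $t\to\infty$. For a real vector $g$, differentiating $\langle e^{-tM}g,e^{-tM}g\rangle$ gives
$$\langle g,g\rangle=\int_0^\infty\big(w^\top e^{-tM}g\big)^2\,dt.$$
If this is zero, then $w^\top C^kg=0$ for all $k\geqslant0$. This says that $gF^*/F$ is a polynomial, so $g=0$ modulo $F$. Thus $G$ is positive definite.

It remains to bound $\delta(G)$. Extend $\langle\cdot,\cdot\rangle$ to a Hermitian inner product on $\C[x]/(F)$, linear in the first argument, and let $M^\dagger$ be the adjoint of $M$. We have $(M+M^\dagger)v=\langle v,e_0\rangle e_0$ for all $v$. So the same differentiation, applied to $e^{-tM^\dagger}u$, gives
\begin{equation}\label{energy}
\langle u,u\rangle=\int_0^\infty\big|\langle e^{-tM}e_0,u\rangle\big|^2\,dt\qquad\text{for all }u.
\end{equation}
Let $g\in\Z[x]$ have degree $j$, where $1\leqslant j\leqslant d$, and put $F_j=\prod_{i=0}^j(x-\lambda_i)$. The multiples of $F_j$ form a subspace of $\C[x]/(F)$ of dimension $d-j$. Choose a unit vector $u$ orthogonal to this subspace and to $1,x,\ldots,x^{j-1}$, and let $\gamma=\langle x^j,u\rangle$. The leading coefficient of $g$ is a nonzero integer, so $|\langle g-r,u\rangle|\geqslant|\gamma|$ for every $r\in\R$. Hence the distance from $g$ to $\R e_0$ is at least $|\gamma|$.

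By the choice of $u$, the function $y(t)=\langle e^{-tM}e_0,u\rangle$ satisfies
$$\prod_{i=0}^j\Big(\frac{d}{dt}+\lambda_i+\frac12\Big)y=0,\qquad y(0)=\cdots=y^{(j-1)}(0)=0,\qquad y^{(j)}(0)=(-1)^j\gamma.$$
Consequently $y$ is $(-1)^j\gamma$ times the convolution of the functions $y_i(t)=e^{-(\lambda_i+1/2)t}$ on $[0,\infty)$, for $i=0,\ldots,j$. By \eqref{energy} and Young's inequality,
$$1=\|y\|_2\leqslant|\gamma|\,\|y_0\|_1\|y_1\|_2\prod_{i=2}^j\|y_i\|_1\leqslant\frac{|\gamma|}{\rho\sqrt{2\varepsilon}\,\varepsilon^{j-1}}.$$
So $|\gamma|\geqslant\rho\,\varepsilon^d$.
\end{proof}

\section{Tournaments with given noncritical eigenvalues}

We now show that an admissible pair of large order comes from a tournament, under some size conditions. The vertices will be divided into classes labelled by lattice points. We determine in turn the sizes of the classes, the numbers of arcs between them, and the out-degree of each vertex into each class. At every step a real solution is found first and is then made integral. The first two steps use the following observation.

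\begin{lem}\label{round}
Suppose that a system of linear equations has an integer solution, and that the real solution space of the homogeneous system is spanned by $s$ integer vectors with entries of modulus at most $B$. Then for every real solution $z$ there is an integer solution which differs from $z$ by at most $sB$ in each coordinate.
\end{lem}

\begin{proof}
Write $z$ as an integer solution plus a real combination of the $s$ vectors, and round the coefficients down.
\end{proof}

The labels have to reach far from the origin while having only short relations among themselves. This is achieved by spacing them geometrically.

\begin{deff}\label{grid}
Let $d\geqslant1$ and $K\geqslant2$ be integers, and let $u_1,\ldots,u_d\in\{1,2,4,\ldots\}$. The associated {\sl $K$-grid} is $P=P_1\times\cdots\times P_d\subset\Z^d$, where
$$P_a=\{k2^j\,:\,k,j\in\Z,\ |k|\leqslant K,\ 1\leqslant2^j\leqslant u_a\}.$$
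For $p\in P$, let $x_p$ be the row vector $(1,p_1,\ldots,p_d)$. For $i=1,2$, let $\mathcal R_i$ be the group of row vectors $r\in\Z^P$ such that $\sum_pr_pf(p)=0$ for every polynomial $f$ of degree at most $i$.
\end{deff}

Since $\mathcal R_i$ is defined by equations with integer coefficients, it spans the space of real solutions of these equations.

\begin{lem}\label{rel}
Each of $\mathcal R_1$ and $\mathcal R_2$ is generated by $O(|P|)$ vectors with entries $O(1)$, where the implied constants depend only on $d$ and $K$.
\end{lem}

\begin{proof}
Let $p\in P\setminus\{0,\pm1\}^d$ and choose $a$ with $|p_a|\geqslant2$. We can write $p_a=k2^j$ with $2\leqslant|k|\leqslant K$ and $1\leqslant2^j\leqslant u_a$. Let $p^+$, $p^0$, $p^-$ arise from $p$ by replacing $p_a$ with $2^j$, $0$, $-2^j$. These points lie in $P$ and have smaller $\ell_1$-norm than $p$. For $\deg f\leqslant2$, Lagrange interpolation gives
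$$f(p)=\tfrac{k(k+1)}2f(p^+)+(1-k^2)f(p^0)+\tfrac{k(k-1)}2f(p^-).$$
This defines an element of $\mathcal R_2\subseteq\mathcal R_1$ with entry $1$ at $p$ and all entries of modulus at most $K^2$. By subtracting multiples of these elements, in order of decreasing norm of $p$, we reduce any member of $\mathcal R_i$ to one supported on $\{0,\pm1\}^d$. The members of $\mathcal R_i$ with such support form a finitely generated group that depends only on $d$.
\end{proof}

The next lemma provides the sizes of the classes. For symmetric matrices, $Y\succeq Z$ means that $Y-Z$ is positive semidefinite.

\begin{lem}\label{sizes}
For every $d\geqslant1$ there are constants $K$ and $K'$ with the following property. Let $b>0$ and let $n$ be sufficiently large in terms of $d$ and $b$. Then every admissible pair of size $d+1$ and order $n$ with
\begin{equation}\label{hyp}
\delta(G)\geqslant n^{2/3}\qquad\text{and}\qquad\det G\leqslant n^b
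\end{equation}
is equivalent to a pair $(C,G)$ for which there are a $K$-grid $P$ with $|P|=O_{d,b}(\log^dn)$ and integers $n_p\geqslant\sqrt n$, for $p\in P$, such that
\begin{equation}\label{mom}
\sum_{p\in P}n_p\,x_p^\top x_p=G
\end{equation}
and $x_pG^{-1}x_p^\top\leqslant K'/n$ for all $p\in P$.
\end{lem}

\begin{proof}
Define a column vector $\mu$ and a positive definite matrix $\Sigma$, indexed by $1,\ldots,d$, by
$$\frac1n\,G=\begin{pmatrix}1&\mu^\top\\ \mu&\Sigma+\mu\mu^\top\end{pmatrix}.$$
Then $n\Sigma$ is the Gram matrix of the projections of $e_1,\ldots,e_d$ orthogonal to $e_0$. Every Euclidean lattice of rank $d$ has a basis for which the product of the lengths is at most $2^{d(d-1)/4}$ times the covolume \cite[Proposition 1.6]{lll}. Passing to an equivalent pair, we may therefore assume that $\prod_a\Sigma_{aa}\leqslant2^{d(d-1)/2}\det\Sigma$. Adding integer multiples of $e_0$ to the $e_a$ does not change $\Sigma$, so we may also assume that $0\leqslant\mu_a<1$.

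Put $\sigma_a=\sqrt{\Sigma_{aa}}$ and $D=\diag(\sigma_1,\ldots,\sigma_d)$. Since $\det G=n^{d+1}\det\Sigma$, it follows from \eqref{hyp} that $\sigma_a\geqslant n^{1/6}$ and $\log\sigma_a=O_{d,b}(\log n)$. The matrix $D^{-1}\Sigma D^{-1}$ has trace $d$ and determinant at least $2^{-d(d-1)/2}$. Hence
$$\Sigma\succeq\kappa D^2,\qquad\text{where }\kappa=2^{-d(d-1)/2}d^{1-d}\leqslant1.$$
Let $u_a$ be the power of two with $\tfrac12\sqrt\kappa\,\sigma_a<u_a\leqslant\sqrt\kappa\,\sigma_a$. For large $n$ we have $u_a\geqslant1$. Let $K=\lceil2\sqrt{2d/\kappa}\,\rceil+4$ and let $P$ be the associated $K$-grid. Then $|P|=O_{d,b}(\log^dn)$. For $p\in P$ we have $|p_a-\mu_a|\leqslant(K+1)\sigma_a$, and so
$$n\,x_pG^{-1}x_p^\top=1+(p-\mu)^\top\Sigma^{-1}(p-\mu)\leqslant1+\frac{d(K+1)^2}{\kappa}=:K'.$$

Next we construct a probability distribution on $P$ with mean $\mu$ and covariance matrix $\Sigma$ which gives every point a mass of at least $\eta/|P|$, where $\eta=\kappa/(4K^2)$. The uniform distribution on $P$ has mean $0$ and a diagonal covariance matrix $\Theta$ with $K^2D^2\succeq\Theta$. We give it weight $\eta$. The remaining weight $1-\eta$ must go to a distribution on $P$ with mean and covariance matrix
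$$\mu'=\frac{\mu}{1-\eta},\qquad\Sigma'=\frac{\Sigma-\eta\Theta}{1-\eta}-\frac{\eta}{(1-\eta)^2}\,\mu\mu^\top.$$
Here $\Sigma'_{aa}\leqslant2\sigma_a^2$. Moreover $\Sigma'\succeq\tfrac{\kappa}2D^2$ for large $n$, because $\Sigma-\eta\Theta\succeq\tfrac{3\kappa}4D^2$ and $\mu$ is bounded. So $\Sigma'-\tfrac14\diag(u_1^2,\ldots,u_d^2)=BB^\top$ for a real square matrix $B$. Let $\xi$ be uniformly distributed on $\{\pm1\}^d$ and put $z=\mu'+B\xi$. Then $|z_a|\leqslant2+\sqrt{2d}\,\sigma_a\leqslant(K-2)u_a$. Given $z$, write $z_a=(k+s)u_a$ with $k\in\Z$ and $|s|\leqslant\tfrac12$. Independently for each $a$, replace $z_a$ by $(k-1)u_a$, $ku_a$ or $(k+1)u_a$, with respective probabilities
$$\tfrac12\big(\tfrac12-s\big)^2,\qquad\tfrac34-s^2,\qquad\tfrac12\big(\tfrac12+s\big)^2.$$
The new coordinate has conditional mean $z_a$ and conditional variance $u_a^2/4$. The resulting random point lies in $P$ and has mean $\mu'$ and covariance matrix $\Sigma'$, as required.

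Multiplying the masses by $n$, we obtain a real solution of the linear system \eqref{mom} in which every unknown is at least $\eta n/|P|$. The system also has an integer solution. Indeed, take for $p$ the origin, the unit vectors, their negatives, and the sums of two distinct unit vectors. The corresponding matrices $x_p^\top x_p$ generate the group of all symmetric integer matrices $Y$ with $Y_{aa}\equiv Y_{0a}\pmod2$ for every $a$. The diagonal of \eqref{lyap} reads $2(GC)_{aa}+G_{aa}=G_{0a}^2$, so $G$ belongs to this group. The solution space of the homogeneous system is spanned by $\mathcal R_2$. By Lemmas \ref{round} and \ref{rel}, there is an integer solution with $n_p\geqslant\eta n/|P|-O(|P|)\geqslant\sqrt n$.
\end{proof}

Hakimi \cite{hak} extended Landau's theorem on score sequences as follows. Let a nonnegative integer $t(v)$ be given for each vertex of a graph, and write $t(U)=\sum_{v\in U}t(v)$. The graph has an orientation with out-degrees $t(v)$ if and only if the sum of all $t(v)$ is the number of edges and every vertex set $U$ spans at most $t(U)$ edges. We need one special case.

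\begin{lem}\label{orient}
Let $\Gamma$ be a complete graph or a complete bipartite graph. Let $t(v)$ be integers whose sum is the number of edges of $\Gamma$, with $\tfrac14\deg v\leqslant t(v)\leqslant\tfrac34\deg v$ for every vertex $v$. Then $\Gamma$ has an orientation with out-degrees $t(v)$.
\end{lem}

\begin{proof}
Let $U$ be a vertex set with complement $\overline U$. Suppose first that $\Gamma=K_a$. If $|U|\leqslant\tfrac{a+1}2$, then $t(U)\geqslant\tfrac14|U|(a-1)\geqslant\binom{|U|}2$. Otherwise $k=|\overline U|\leqslant\tfrac{a+1}2$, and $t(\overline U)\leqslant\tfrac34k(a-1)\leqslant k(a-1)-\binom k2$. The right side is the number of edges not spanned by $U$, so Hakimi's condition holds again.

Suppose now that $\Gamma=K_{a,b}$ and that $U$ has $\alpha a$ and $\beta b$ vertices in the two parts. Put $s=\alpha+\beta$. Then $U$ spans at most $s^2ab/4$ edges. If $s\leqslant1$, then $t(U)\geqslant sab/4\geqslant s^2ab/4$. If $1\leqslant s\leqslant2$, then $t(U)=ab-t(\overline U)\geqslant(3s-2)ab/4\geqslant s^2ab/4$.
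\end{proof}

\begin{thm}\label{realize}
For every $d\geqslant1$ there is $\beta>0$ with the following property. Let $b>0$ and let $n$ be sufficiently large in terms of $d$ and $b$. Suppose that $(C,G)$ is an admissible pair of size $d+1$ and order $n$ which satisfies \eqref{hyp} and
\begin{equation}\label{small}
\tfrac14n^2-\tr\big(C+\tfrac12I\big)^2\leqslant\beta n^2.
\end{equation}
Then $\det(xI-C)$ divides $\varphi(T)$ for some strong tournament $T$ of order $n$.
\end{thm}

\begin{proof}
Take $K'$, $P$ and $n_p$ from Lemma \ref{sizes}, after passing to an equivalent pair, and put $\beta=(8K')^{-2}$. The implied constants below depend only on $d$. Let $X$ be the matrix with rows $x_p$, for $p\in P$, and let $N=\diag(n_p)$. By \eqref{mom},
$$X^\top NX=G,\qquad Xe_0=\one,\qquad\one^\top NX=w^\top,\qquad\sum_pn_p=n.$$
The rows of $X$ belonging to the origin and the unit vectors form a unimodular matrix, so there is an integer matrix $L$ with $LX=I$. Note that $\mathcal R_1=\{r\in\Z^P:rX=0\}$. Let $r_1,\ldots,r_s$ be the generators of this group given by Lemma \ref{rel}.

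We start with a fractional tournament. Put $S=C+\tfrac12I-\tfrac12e_0w^\top$. By \eqref{lyap}, the matrix $GS$ is skew-symmetric, and hence so is $G^{1/2}SG^{-1/2}$. In particular $w^\top Se_0=e_0^\top GSe_0=0$, which gives $\tr(C+\tfrac12I)^2=\tr S^2+\tfrac14n^2$. The sum of the squares of the entries of $G^{1/2}SG^{-1/2}$ is $-\tr S^2$, so by \eqref{small} its operator norm is at most $\sqrt\beta\,n$. The vectors $x_pG^{-1/2}$ have length at most $\sqrt{K'/n}$. Therefore $W=XSG^{-1}X^\top$ is skew-symmetric and $|W_{pq}|\leqslant\sqrt\beta K'=\tfrac18$. Define
$$Q=\big(\tfrac12J+W\big)N-\tfrac12I.$$
Then $QX=\tfrac12\one w^\top+XS-\tfrac12X=XC$, and
\begin{equation}\label{dens}
Q_{pp}=\tfrac12(n_p-1),\qquad\tfrac38n_q\leqslant Q_{pq}\leqslant\tfrac58n_q\quad\text{for }p\neq q.
\end{equation}
Thus $E=NQ$ is a real solution of the linear system
\begin{equation}\label{arcs}
E+E^\top=NJN-N,\qquad EX=NXC.
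\end{equation}

We claim that \eqref{arcs} has an integer solution. The diagonal of $NJN-N$ is even, so some integer matrix $E_0$ satisfies the first equation. Put $Z=NXC-E_0X$. By \eqref{lyap},
$$X^\top Z+Z^\top X=GC+C^\top G-(ww^\top-G)=0.$$
It follows that the integer matrix $Y=ZL-L^\top Z^\top-L^\top X^\top ZL$ is skew-symmetric and satisfies $YX=Z$. So $E_0+Y$ solves \eqref{arcs}, which proves the claim.

A real solution of the homogeneous system associated with \eqref{arcs} is a skew-symmetric matrix whose rows lie in the real span of $\mathcal R_1$. These matrices form the space spanned by the $O(|P|^2)$ matrices $r_k^\top r_l-r_l^\top r_k$. By Lemma \ref{round}, we can fix an integer solution $E$ of \eqref{arcs} such that all entries of $E-NQ$ are $O(|P|^2)$. The entry $E_{pq}$ will be the number of arcs from class $p$ to class $q$.

Take disjoint sets $V_p$ with $|V_p|=n_p$, and fix $p$ for the moment. The row $E_p$ of $E$ satisfies $E_pX=n_px_pC$. Hence $E_p-n_px_pCL\in\mathcal R_1$, and we may write this vector as $\sum_kc_kr_k$ with $c_k\in\Z$. Split each $c_k$ as a sum $\sum_{v\in V_p}c_k(v)$ of integers with $|c_k(v)-c_k/n_p|<1$. For $v\in V_p$, define the integer row vector
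$$t(v)=x_pCL+\sum_kc_k(v)r_k.$$
Then
\begin{equation}\label{out}
t(v)X=x_pC,\qquad\sum_{v\in V_p}t(v)=E_p,\qquad t(v)_q=Q_{pq}+O(|P|^2).
\end{equation}
Recall that $n_q\geqslant\sqrt n$, while $|P|$ is bounded by a power of $\log n$. So for large $n$, it follows from \eqref{dens} that
\begin{equation}\label{range}
\tfrac14|V_q\setminus\{v\}|\leqslant t(v)_q\leqslant\tfrac34|V_q\setminus\{v\}|\qquad\text{for all $v$ and $q$}.
\end{equation}
By \eqref{arcs}, we have $E_{pp}=\binom{n_p}2$, and $E_{pq}+E_{qp}=n_pn_q$ for $p\neq q$. Apply Lemma \ref{orient} to the complete graph on each $V_p$ and to the complete bipartite graph between each two classes. The result is a tournament $T$ of order $n$ in which every vertex $v$ has exactly $t(v)_q$ out-neighbors in $V_q$.

Let $\widetilde X$ be the $n\times(d+1)$ matrix whose row $v$ is $x_p$ for $v\in V_p$. The first equation in \eqref{out} says that $A(T)\widetilde X=\widetilde XC$. Since $\widetilde X^\top\widetilde X=G$, the columns of $\widetilde X$ are independent, and so $\det(xI-C)$ divides $\varphi(T)$.

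Finally, \eqref{range} shows that all out-degrees and in-degrees of $T$ are at least $\tfrac{n-1}4$. If $T$ were not strong, there would be a nonempty set of at most $\tfrac n2$ vertices with no arc leaving it or no arc entering it. One of its vertices would then have out-degree or in-degree at most $\tfrac{n-2}4$, which is impossible.
\end{proof}

Combining Lemma \ref{pair} with Theorem \ref{realize}, we arrive at the main theorem.

\begin{thm}\label{main}
Let $d\geqslant0$ be an integer, let $0<\varepsilon\leqslant1$, and let $h\in\Z[x]$ be a monic polynomial, possibly $1$, whose zeros are all critical. Then there is $c\geqslant1$ with the following property. Let $F\in\Z[x]$ be monic with zeros $\rho,\lambda_1,\ldots,\lambda_d$, where $\rho$ is real,
$$\re\lambda_i\geqslant-\tfrac12+\varepsilon\quad\text{for all }i,\qquad\text{and}\qquad\rho\geqslant c\max\{1,|\lambda_1|,\ldots,|\lambda_d|\}.$$
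Then there is a strong tournament $T$ whose noncritical eigenvalues, counted with multiplicity, are exactly the zeros of $F$. Moreover, $h$ divides $\varphi(T)$ and the spectral radius of $T$ is $\rho$.
\end{thm}

\begin{proof}
Multiplying $h$ by $x^2+x+1$, we may assume that $h\neq1$. Let $C_1$ be the direct sum of the companion matrices of the irreducible factors of $h$, taken with multiplicity. Then $M_1=C_1+\tfrac12I$ is diagonalizable with purely imaginary eigenvalues, so it is similar over $\R$ to a skew-symmetric matrix. Hence $M_1^\top G_1+G_1M_1=0$ has a symmetric positive definite solution $G_1$. The equation is linear with rational coefficients and positive definiteness is an open condition, so we may take $G_1$ to be an integer matrix. Both $C_1$ and $G_1$ are chosen in terms of $h$ alone.

Let $(C_0,G_0)$ be the pair attached to $F$ by Lemma \ref{pair}, and let $n$ be its order. With $\lambda_0=\rho$ and $\Lambda=\max\{1,|\lambda_1|,\ldots,|\lambda_d|\}$, we have
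\begin{equation}\label{order}
n=\sum_{i=0}^d(2\re\lambda_i+1),\qquad\text{so}\qquad2\rho<n\leqslant2\rho+1+3d\Lambda\leqslant3\rho
\end{equation}
once $c$ is large. The pair
$$C=C_0\oplus C_1,\qquad G=G_0\oplus n^2G_1$$
is admissible of order $n$, and its size $d+1+\deg h$ is fixed and at least $2$.

We check the hypotheses of Theorem \ref{realize} for large $c$, noting that $n>2c$. First, $\delta(G)\geqslant\min\{\rho\,\varepsilon^d,n\}\geqslant n^{2/3}$. Second, the coefficients of $F$ have modulus at most $(2\rho)^{d+1}\leqslant n^{d+1}$. By the last assertion of Lemma \ref{pair}, we get $\det G\leqslant n^b$ for some $b$ depending only on $d$ and $h$. Third, since $\tfrac n2=\sum_{i=0}^d(\lambda_i+\tfrac12)$,
$$\tfrac14n^2-\tr\big(C+\tfrac12I\big)^2=2\sum_{0\leqslant i<j\leqslant d}\big(\lambda_i+\tfrac12\big)\big(\lambda_j+\tfrac12\big)-\tr M_1^2=O_{d,h}(\rho\Lambda).$$
As $\rho\Lambda\leqslant n^2/c$, this gives \eqref{small}.

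We obtain a strong tournament $T$ of order $n$ such that $Fh$ divides $\varphi(T)$. By \eqref{order}, the zeros of $F$ account for the whole sum in Lemma \ref{bg}, so all the other eigenvalues of $T$ are critical. The spectral radius of $T$ is a nonnegative eigenvalue by the Perron--Frobenius theorem. It is therefore a zero of $F$, and so it equals $\rho$.
\end{proof}

\begin{remark}
The lower bound on $\rho$ in Theorem \ref{main} is best possible up to the value of $c$. Let $\rho$ and $t$ be positive integers, and suppose that the noncritical eigenvalues of a tournament are the zeros of $(x-\rho)(x^2+t^2)$. Its order is $n=2\rho+3$ by Lemma \ref{bg}. Schur's inequality gives $\rho^2+2t^2\leqslant\tr A^\top A=\binom n2$, that is, $2t^2\leqslant\rho^2+5\rho+3$. Hence $\rho>\sqrt2\,t-\tfrac52$.
\end{remark}

\section{Eigenvalues and spectral radii of tournaments}

We can now describe the divisors of the characteristic polynomials of tournaments.

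\begin{thm}\label{divisors}
For a monic polynomial $f\in\Z[x]$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] There is a tournament $T$ such that $f$ divides $\varphi(T)$.
\item[\rm(ii)] Every zero of $f$ has real part at least $-\tfrac12$.
\item[\rm(iii)] For every sufficiently large integer $\rho$, there is a strong tournament $T$ with $\varphi(T)=(x-\rho)fg$, where all zeros of $g$ are critical.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Lemma \ref{bg}. Assume (ii). Suppose that an irreducible factor $q$ of $f$ has a critical zero $\lambda$. Then $-1-\lambda=\overline\lambda$ is also a zero of $q$, so $q(-1-x)=\pm q(x)$ by irreducibility. Thus the zeros of $q$ are invariant under $z\mapsto-1-z$, and by (ii) they are all critical. We may therefore write $f=f_1h$ with monic $f_1,h\in\Z[x]$, where every zero of $h$ is critical and no zero of $f_1$ is. Now apply Theorem \ref{main} to $h$ and $F=(x-\rho)f_1$.
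\end{proof}

Taking for $f$ a minimal polynomial or a power of it, we obtain the solution of Hoffman's problem for tournaments.

\begin{cor}
A complex number $\lambda$ is an eigenvalue of a tournament if and only if it is an algebraic integer all of whose conjugates have real part at least $-\tfrac12$. If such a $\lambda$ is noncritical, then for every $k\geqslant1$ it has algebraic multiplicity exactly $k$ in some strong tournament.
\end{cor}

A regular tournament of order $n$ has the eigenvalue $\tfrac{n-1}2$, and its other eigenvalues are critical by Lemma \ref{bg}. Here too the converse holds.

\begin{cor}
Let $f\in\Z[x]$ be monic with only critical zeros. Then for every sufficiently large odd $n$, there is a regular tournament $T$ of order $n$ such that $f$ divides $\varphi(T)$. In particular, the eigenvalues of regular tournaments are exactly the nonnegative integers and the algebraic integers all of whose conjugates are critical.
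\end{cor}

\begin{proof}
By Lemma \ref{bg}, the tournament in Theorem \ref{divisors}(iii) has order $2\rho+1$ and is regular. For the second statement, recall that regular tournaments exist in every odd order.
\end{proof}

We turn to spectral radii. A strong tournament of order at least $4$ has directed cycles of lengths $3$ and $4$, so its adjacency matrix is primitive. By passing to strong components, one sees that the spectral radius of any tournament is $0$ or a Perron number. Not every Perron number occurs, since for example $\tfrac{1+\sqrt5}2$ has a conjugate less than $-\tfrac12$. Taking powers removes all obstructions.

\begin{thm}
For every Perron number $\lambda>1$, there are infinitely many positive integers $k$ such that $\lambda^k$ is the spectral radius of a strong tournament. If $\lambda$ is a Pisot number, that is, if its other conjugates have modulus less than $1$, then this holds for all sufficiently large $k$.
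\end{thm}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_d$ be the other conjugates of $\lambda$, and put
$$F_k=(x-\lambda^k)\prod_{i=1}^d(x-\lambda_i^k)\in\Z[x].$$
The ratio of $\lambda^k$ to $\max\{1,|\lambda_1|^k,\ldots,|\lambda_d|^k\}$ tends to infinity. So Theorem \ref{main}, with $h=1$ and $\varepsilon=\tfrac14$, applies to $F_k$ whenever $k$ is large and $\re\lambda_i^k\geqslant-\tfrac14$ for all $i$. By Dirichlet's theorem on simultaneous approximation, applied to the arguments of the $\lambda_i$, there are infinitely many $k$ with $\re\lambda_i^k\geqslant0$ for all $i$. If $\lambda$ is a Pisot number, then $\lambda_i^k\to0$, and the condition holds for all large $k$.
\end{proof}

Two questions are left open by these results. Theorem \ref{main} does not cover polynomials whose zeros come very close to the critical line, and it would be interesting to know whether the constant $c$ can be chosen independently of $\varepsilon$. We also do not know exactly which Perron numbers are spectral radii of tournaments without passing to a power.

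\end{document}
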